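\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the Ramsey goodness of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph $G$ is $H$-good if the Ramsey number $R(G,H)$ equals the natural lower bound $(|G|-1)(\chi(H)-1)+\sigma(H)$. Pokrovskiy and Sudakov proved that the cycle $C_n$ is $K_{m_1,\dots,m_k}$-good when $m_1\leq\dots\leq m_k$, $n\geq 10^{60}m_k$, and $m_i\geq i^{22}$ for all $i$.

We give a short and self-contained proof of their theorem, using only P\'osa rotations, breadth first search, and Menger's Theorem. The proof needs just $n\geq 10^5m_k$ and $n\geq 10^{12}k$. So it also gives the recent theorem of Kuang and Wang that $C_n$ is $H$-good for all $n\geq C|H|$.
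\end{abstract}

\section{Introduction}
The \emph{Ramsey number} $R(G,H)$ is the least $N$ such that every graph on $N$ vertices contains $G$ or has $H$ in its complement. Few Ramsey numbers are known exactly, and many of those that are known come from a single construction. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least possible size of a colour class in a proper colouring of $H$ with $\chi(H)$ colours.

\begin{lemma}[Burr, \cite{Bu}]\label{LemmaLower}
If $G$ is connected and $|G|\geq \sigma(H)$, then
$$R(G,H)\geq (|G|-1)(\chi(H)-1)+\sigma(H).$$
\end{lemma}
Indeed, take $\chi(H)-1$ disjoint cliques of order $|G|-1$ and one more of order $\sigma(H)-1$. The components of this graph are too small to contain $G$, and a copy of $H$ in the complement would contradict the definition of $\chi(H)$ or of $\sigma(H)$. Following Burr and Erd\H{o}s~\cite{BE}, we call $G$ \emph{$H$-good} when the bound in Lemma~\ref{LemmaLower} is attained.

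For cycles, the first case to be studied was $H=K_k$. Bondy and Erd\H{o}s~\cite{BonE} showed that $C_n$ is $K_k$-good for $n\geq k^2-2$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} conjectured that $n\geq k\geq 3$ is enough, apart from $n=k=3$. Nikiforov~\cite{Nik} proved this for $n\geq 4k+2$, and Keevash, Long, and Skokan~\cite{KLS} for $n\geq C\log k/\log\log k$. A computer-assisted proof of the whole conjecture was recently announced in~\cite{OAI}.

For general $H$, Allen, Brightwell, and Skokan~\cite{ABS} conjectured that $C_n$ is $H$-good once $n\geq\chi(H)|H|$. It is enough to consider the complete multipartite graphs $K_{m_1,\dots,m_k}$, for which Pokrovskiy and Sudakov proved the following.

\begin{theorem}[Pokrovskiy and Sudakov, \cite{PS}]\label{TheoremPS}
If $m_1\leq\dots\leq m_k$, $m_i\geq i^{22}$ for all $i$, and $n\geq 10^{60}m_k$, then $R(C_n,K_{m_1,\dots,m_k})=(n-1)(k-1)+m_1$.
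\end{theorem}

Haslegrave, Hyde, Kim, and Liu~\cite{HHKL} later showed that $C_n$ is $H$-good for every $H$ and $n\geq C|H|\log^4\chi(H)$, and Kuang and Wang~\cite{KW} improved this to $n\geq C|H|$. Both papers use Theorem~\ref{TheoremPS} as a black box. Its proof in~\cite{PS} is long. It involves two notions of expansion, a tree embedding theorem of Friedman--Pippenger type, a construction of gadgets in several stages, a stability theorem, and an analysis of $2$-connected blocks.

In this paper we give a short proof of a stronger statement. The only outside result that it uses is Menger's Theorem.

\begin{theorem}\label{TheoremMain}
If $1\leq m_1\leq\dots\leq m_k$ and $n\geq \max(10^5m_k,\,10^{12}k)$, then
$$R(C_n,K_{m_1,\dots,m_k})=(n-1)(k-1)+m_1.$$
\end{theorem}

Theorem~\ref{TheoremPS} follows at once, since its assumptions give $n\geq 10^{60}m_k\geq 10^{60}k$. Also, every graph $H$ is a spanning subgraph of some $K_{m_1,\dots,m_k}$ with $k=\chi(H)$ and $\sigma(H)=m_1\leq\dots\leq m_k$. So we recover the theorem of Kuang and Wang with an explicit constant.

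\begin{corollary}
The cycle $C_n$ is $H$-good for every graph $H$ and every $n\geq 10^{12}|H|$.
\end{corollary}

\subsection{Proof sketch}
Let $G$ be a counterexample to Theorem~\ref{TheoremMain}, and let $m$ be about $n/10^5$. We pass to a smallest subgraph $F$ which has at least $50m$ vertices, at most $40m$ of which have neighbours outside $F$. By minimality, large sets in $F$ are joined by many disjoint paths. Induction on $k$ then leaves two cases, similar to the two that arise in~\cite{PS}.

In the first case, any two large sets in $F$ have an edge between them. Here $F$ may have barely $n$ vertices. An argument from~\cite{PSPaths} gives a cycle of length at least $n$, and the problem is to get length exactly $n$. Our main new observation is that no gadgets are needed for this. We slide an arc of $n$ vertices along the long cycle. In almost every position, each half of the arc can be rotated to have many different endpoints. An edge between the two sets of endpoints gives $C_n$.

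In the second case, $F$ has at least $2(n-1)$ vertices, so we can afford to set some aside. Two rounds of breadth first search, an idea of Keevash, Long, and Skokan~\cite{KLS}, give a path $Q$ and a small set $W$ through which $Q$ can be closed up using any number of edges between $m$ and $4m$. We lengthen $Q$ in steps of at most $3m$ until closing it up gives $C_n$.

\subsection{Notation}
The \emph{order} $|P|$ of a path $P$ is its number of vertices, and its \emph{length} is its number of edges. Disjoint paths always means vertex-disjoint paths. For $S\subseteq V(G)$, the set $N_G[S]$, or just $N[S]$, consists of $S$ and all neighbours of vertices of $S$. The complement of $G$ is $\overline G$. We write $K_m^j$ for the complete $j$-partite graph with parts of size $m$. A complete $1$-partite graph has no edges. Thus $\overline G$ contains $K_m^j$ exactly when $G$ has $j$ disjoint sets of $m$ vertices with no edges between different sets. All parameters are integers.

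We use Menger's Theorem in the following form: for any $A,B\subseteq V(G)$ and any $r$, either there are $r$ disjoint paths from $A$ to $B$, or some set of fewer than $r$ vertices meets every path from $A$ to $B$.

\section{Gadgets}
As in~\cite{PS,HHKL,KW}, we will use a small subgraph which lets us adjust the length of a cycle. We need it only when there are many vertices to spare, so it can have a simple form.

\begin{definition}
An \emph{$m$-gadget} $(Q,W)$ consists of a path $Q$ and a set $W$ of at most $16m$ vertices outside $Q$ with the following property. For every $t\in[m,4m]$, the endpoints of $Q$ are joined by a path of length $t$ whose internal vertices lie in $W$.
\end{definition}

The aim of this section is the following lemma.

\begin{lemma}\label{LemmaGadget}
Let $j\geq 2$ and $1\leq q\leq 50m$. Suppose that $10^4jm\leq |G|\leq m^2$ and that $\overline G$ is $K_{50m}^{j+1}$-free. Then $G$ contains an $m$-gadget $(Q,W)$ in which $Q$ has length $q$.
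\end{lemma}

We find long cycles in Section~\ref{SectionLong}, describe the breadth first search in Section~\ref{SectionBFS}, and combine the two in Section~\ref{SectionConstruct}.

\subsection{Long cycles}\label{SectionLong}
The results of this subsection are known, and we include their proofs for completeness. Let $P=p_1\dots p_t$ be a path. If $p_ip_t$ is an edge, then the path $p_1\dots p_ip_tp_{t-1}\dots p_{i+1}$ is the \emph{rotation} of $P$ with \emph{pivot} $p_i$. A path is \emph{derived} from $P$ if it is obtained from $P$ by a sequence of zero or more rotations. Every such path starts at $p_1$ and has vertex set $V(P)$. Let $S(P)$ be the set of last vertices of the paths derived from $P$.

\begin{lemma}[P\'osa, \cite{Pos}]\label{LemmaPosa}
Every vertex of $V(P)\cap N[S(P)]$ either lies in $S(P)$ or is next to a vertex of $S(P)$ on $P$.
\end{lemma}
\begin{proof}
Suppose that neither $w\in V(P)$ nor its neighbours on $P$ lie in $S(P)$. The edge removed by a rotation contains the new last vertex, so the edges of $P$ at $w$ are never removed. Hence $w$ has the same neighbours on every derived path. If $w$ were adjacent to the last vertex of a derived path, then the rotation with pivot $w$ would end at one of these neighbours. This is impossible, so $w\notin N[S(P)]$.
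\end{proof}

The next proof follows Pokrovskiy and Sudakov~\cite{PSPaths}. Its last step goes back to~\cite{BBDK}.

\begin{lemma}\label{LemmaLong}
Let $n\geq 12m$ and $|G|\geq m$. If $|N[X]|\geq n$ for every set $X$ of $m$ vertices, then $G$ contains a cycle of length at least $n$.
\end{lemma}
\begin{proof}
Let $B$ be a largest set, possibly empty, with $|B|<m$ and $|N[B]|\leq 3|B|$. Let $P$ be a longest path in $G-B$, and let $S=S(P)$. No path derived from $P$ can be extended in $G-B$, so $N[S]\subseteq V(P)\cup B$. By Lemma~\ref{LemmaPosa},
$$|N[B\cup S]|\leq 3|B|+3|S|.$$
The choice of $B$ now forces $|B\cup S|\geq m$, and hence $3|B|+3|S|\geq n\geq 12m$. So the set $X=S\setminus N[B]$ has size at least $|S|-2|B|\geq 4m-3|B|>m$. As $X$ has no neighbours in $B$, we have $N[X]\subseteq V(P)$. Therefore $P$ contains at least $n$ vertices of $N[S]$.

Let $p$ be the first of these vertices on $P$. All pivots lie in $N[S]$, so every derived path agrees with $P$ up to and including $p$, and has at least $n-1$ vertices after $p$. In particular $p\notin S$, so $p$ has a neighbour $s\in S$. Take a derived path ending at $s$. Its segment from $p$ to $s$, together with the edge $sp$, is a cycle of length at least $n$.
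\end{proof}

\begin{corollary}\label{CorollaryLong}
If $|G|\geq(12j+1)m$ and $\overline G$ is $K_m^{j+1}$-free, then $G$ contains a cycle of length at least $12m$.
\end{corollary}
\begin{proof}
Suppose not. Lemma~\ref{LemmaLong} gives a set $X_1$ of $m$ vertices with $|N[X_1]|<12m$. Delete $N[X_1]$ and repeat, to obtain $X_1,\dots,X_j$. At least $m$ vertices remain, and with $X_1,\dots,X_j$ they give a $K_m^{j+1}$ in $\overline G$.
\end{proof}

\subsection{Breadth first search}\label{SectionBFS}
Call a subgraph $D$ \emph{$d$-level} in $G$ if there are a vertex $x\in V(G)$ and a number $h\leq d$ such that every $v\in V(D)$ is joined to $x$ by a path in $G$ of length exactly $h$ which meets $D$ only in $v$. The following is a version of a decomposition lemma from~\cite{KLS}.

\begin{lemma}\label{LemmaLevel}
Every graph $G$ with $|G|\leq 2^d$ has an induced subgraph on at least $|G|/4$ vertices whose components are all $d$-level in $G$.
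\end{lemma}
\begin{proof}
We use induction on $|G|$, the empty graph being trivial. Pick a vertex $x$ and let $L_i$ be the set of vertices at distance $i$ from $x$. Let $h\geq 0$ be least with $|L_{h+1}|\leq 2|L_h|$. Then $|L_h|\geq 2^h$, so $h\leq d$. Shortest paths to $x$ show that every component of $G[L_h]$ is $d$-level. Also
$$|N[L_h]|\leq |L_{h-1}|+|L_h|+|L_{h+1}|\leq 4|L_h|,$$
where $L_{-1}=\emptyset$. Apply induction to $G-N[L_h]$, and add $G[L_h]$ to the resulting subgraph.
\end{proof}

\subsection{Constructing gadgets}\label{SectionConstruct}
\begin{proof}[Proof of Lemma~\ref{LemmaGadget}]
Let $d=\lfloor\sqrt m\rfloor$. The assumptions imply $m\geq 10^4$, so $3d\leq m$ and $|G|\leq m^2\leq 2^d$. Apply Lemma~\ref{LemmaLevel} to $G$ to get $G_1$, and then to $G_1$ to get $G_2$. We have $|G_2|\geq 625jm\geq(12j+1)50m$. By Corollary~\ref{CorollaryLong}, with $50m$ in place of $m$, the graph $G_2$ has a cycle of length at least $600m$. So it contains a path
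$$P=u_{4m}\dots u_1u_0\,Q\,v_0v_1\dots v_{4m},$$
where $Q$ is a path of length $q$ from $u_0$ to $v_0$. For $i=1,2$, let $D_i$ be the component of $G_i$ containing $P$.

Since $D_2$ is $d$-level in $G_1$, there are a vertex $x$ and paths $I_b$ in $G_1$ from $x$ to $v_b$, all of the same length $h\leq d$, such that $I_b$ meets $P$ only in $v_b$. In particular $x\notin V(P)$, and all the paths $I_b$ lie in $D_1$. Since $D_1$ is $d$-level in $G$, each $u_a$ is joined to $x$ by a path $O_a$ of length at most $2d$ with no internal vertices in $D_1$. Thus, for all $a,b\in[0,4m]$,
$$R_{a,b}=u_0\dots u_a\,O_a\,x\,I_b\,v_b\dots v_0$$
is a path whose internal vertices avoid $Q$. Its length is $a+b+c_a$, where $c_a\in[0,3d]$ is $h$ plus the length of $O_a$. Note that $c_a$ does not depend on $b$.

Given $t\in[m,4m]$, let $a$ be the largest multiple of $d$ with $a\leq t-3d$, and let $b=t-a-c_a$. Then $0\leq a\leq 4m-3d$ and $0\leq b<4d$, and $R_{a,b}$ has length $t$. Let $W$ be the set of internal vertices of the paths chosen in this way. It is covered by $u_1,\dots,u_{4m}$, at most $4m/d$ of the paths $O_a-u_a$, and the $4d$ paths $I_b-x$ with $b<4d$. Hence
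$$|W|\leq 4m+\frac{4m}{d}\cdot 2d+4d\cdot d\leq 16m.\qedhere$$
\end{proof}

\section{Ramsey numbers}
We now treat the two cases from the proof sketch, and then deduce Theorem~\ref{TheoremMain}.

\subsection{$R(C_n,K_{m_1,m_2})$}
We first show that if $\overline G$ is $K_{m,m}$-free, then almost all initial segments of a path can be rotated to have many endpoints.

\begin{lemma}\label{LemmaSegments}
Suppose that $\overline G$ is $K_{m,m}$-free, and let $P=p_1\dots p_t$ be a path in $G$. Then fewer than $m$ indices $i\in[7m,t]$ satisfy $|S(p_1\dots p_i)|<m$.
\end{lemma}
\begin{proof}
Suppose that there are $m$ such indices. The corresponding sets $S(p_1\dots p_i)$ each have size less than $m$. Their union has size at least $m$, because $p_i\in S(p_1\dots p_i)$. Adding these sets one at a time, we find some of them whose union $S$ satisfies $m\leq|S|<2m$.

Let $R=\{p_1,\dots,p_{7m}\}$, and note that all the segments under consideration contain $R$. By Lemma~\ref{LemmaPosa}, applied to each segment, every vertex of $R\cap N[S]$ lies in $S$ or is next to a vertex of $S$ on $P$. So $|R\cap N[S]|\leq 3|S|<6m$. Now $S$ and $R\setminus N[S]$ give a $K_{m,m}$ in $\overline G$, a contradiction.
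\end{proof}

This lets us turn a long cycle into one of prescribed length.

\begin{lemma}\label{LemmaExact}
Let $n\geq 16m$, and suppose that $\overline G$ is $K_{m,m}$-free. If $G$ contains a cycle of length at least $n$, then it contains a cycle of length exactly $n$.
\end{lemma}
\begin{proof}
Let the cycle be $v_1\dots v_L$, with indices taken modulo $L$. For $i=1,\dots,2m$, split the $n$-vertex arc $v_i\dots v_{i+n-1}$ into the two disjoint paths
$$A_i=v_{9m}v_{9m-1}\dots v_i\qquad\text{and}\qquad B_i=v_{9m+1}v_{9m+2}\dots v_{i+n-1}.$$
Both have order at least $7m$. The $A_i$ are distinct initial segments of $A_1$, and the $B_i$ are distinct initial segments of $B_{2m}$. By Lemma~\ref{LemmaSegments}, at most $2(m-1)$ values of $i$ have $|S(A_i)|<m$ or $|S(B_i)|<m$. Choose any other value of $i$. As $\overline G$ is $K_{m,m}$-free, there is an edge $xy$ with $x\in S(A_i)$ and $y\in S(B_i)$. Take a path derived from $A_i$ ending at $x$ and a path derived from $B_i$ ending at $y$. Together with the edges $xy$ and $v_{9m}v_{9m+1}$, they form a cycle of length $|A_i|+|B_i|=n$.
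\end{proof}

This already settles the bipartite case, with $16$ in place of the constant $2\cdot10^{49}$ from~\cite{PS}.

\begin{corollary}\label{CorollaryBipartite}
If $m_1\leq m_2$ and $n\geq 16m_2$, then $R(C_n,K_{m_1,m_2})=n+m_1-1$.
\end{corollary}
\begin{proof}
The lower bound is Lemma~\ref{LemmaLower}. If $|G|=n+m_1-1$ and $\overline G$ is $K_{m_1,m_2}$-free, then $|N[X]|\geq n$ for every set $X$ of $m_2$ vertices. Apply Lemmas~\ref{LemmaLong} and~\ref{LemmaExact} with $m=m_2$.
\end{proof}

\subsection{$R(C_n,K_{m_1,\dots,m_k})$}
Call a graph \emph{$m$-joined} if between any two disjoint sets of at least $50m$ vertices it has $20m$ disjoint paths. The next lemma finds $C_n$ in such a graph when there is room to spare. The pigeonhole argument for attaching a cycle is similar to the one used to join gadget-cycles in~\cite{PS}.

\begin{lemma}\label{LemmaConnected}
Let $j\geq 2$ and $n\geq 10^5m$. Suppose that $G$ is $m$-joined, $j(n-1)\leq|G|\leq m^2/10$, and $\overline G$ is $K_{50m}^{j+1}$-free. Then $G$ contains a cycle of length $n$.
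\end{lemma}
\begin{proof}
Note that $n\leq|G|\leq m^2/10$, so $m\geq 10^6$. If we delete at most $n+66m$ vertices from $G$, then at least $jn/2-j-66m\geq 10^4jm$ remain. So Lemma~\ref{LemmaGadget} applies to $G$ and to every subgraph obtained in this way.

Take an $m$-gadget $(Q,W)$ such that $Q$ has length at least $50m$ and at most $n-m$. One exists by Lemma~\ref{LemmaGadget}, and we choose it so that the length $\ell$ of $Q$ is as large as possible. If $\ell\geq n-4m$, then closing up $Q$ through $W$ by a path of length $n-\ell$ gives $C_n$. So suppose that $\ell<n-4m$. We will find a longer choice of $Q$.

Lemma~\ref{LemmaGadget} with $q=m$ gives a cycle of length $2m$. Applying it repeatedly, we find $25$ disjoint cycles of length $2m$ which avoid $Q$ and $W$. As $G$ is $m$-joined, there are $20m$ disjoint paths from $Q$ to the union of these cycles. We may assume that they have no internal vertices on $Q$ or on the cycles. At most $16m$ of the paths meet $W$, and at most $2|G|/m<m$ of them have order greater than $m/2$. Discard all of these, leaving at least $3m$ paths.

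Split $Q$ into at most $n/m+1\leq m/10+1$ segments of order at most $m$. Since $25(m/10+1)<3m$, two of the remaining paths start in the same segment and end on the same cycle. Join them by the longer arc of this cycle between their ends. This gives a detour of length between $m$ and $3m$, whose endpoints are at distance less than $m$ along $Q$. Rerouting $Q$ along the detour gives a path $Q'$ which avoids $W$ and has the same endpoints as $Q$. Its length is greater than $\ell$ and at most $\ell+3m\leq n-m$. So the gadget $(Q',W)$ contradicts the choice of $(Q,W)$.
\end{proof}

Next we find an $m$-joined subgraph with a small boundary. The idea of looking for highly connected subgraphs with small boundary appears in work of K\"uhn and Osthus~\cite{KO} and of Penev, Thomass\'e, and Trotignon~\cite{PTT}. We need only an easy version of it.

\begin{lemma}\label{LemmaBoundary}
Every graph $G$ with $|G|\geq 50m$ has an $m$-joined induced subgraph $F$ such that $|F|\geq 50m$ and at most $40m$ vertices of $F$ have neighbours outside $F$.
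\end{lemma}
\begin{proof}
The graph $G$ itself has the last two properties. Let $F$ be a smallest induced subgraph which has them, and suppose that sets $A$ and $B$ show that $F$ is not $m$-joined. By Menger's Theorem, there is a partition $V(F)=X\cup Y\cup Z$ with $|Z|<20m$, $A\subseteq X\cup Z$, $B\subseteq Y\cup Z$, and no edges between $X$ and $Y$. By symmetry, we may assume that at most $20m$ vertices of $X$ have neighbours outside $F$. Then at most $20m+|Z|\leq 40m$ vertices of $X\cup Z$ have neighbours outside $X\cup Z$. Also $|X\cup Z|\geq|A|\geq 50m$ and $Y\supseteq B\setminus Z\neq\emptyset$. So $G[X\cup Z]$ contradicts the minimality of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
The lower bound is Lemma~\ref{LemmaLower}. We prove the upper bound by induction on $k$. It is trivial for $k=1$, so let $k\geq 2$. Suppose that $G$ is a $C_n$-free graph on $(n-1)(k-1)+m_1$ vertices and that $\overline G$ is $K_{m_1,\dots,m_k}$-free. Let $m=\lfloor n/10^5\rfloor$. Then $m\geq m_k$ and $m\geq n/(2\cdot 10^5)$, so
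$$|G|\leq kn\leq n^2/10^{12}\leq m^2/10.$$
As in~\cite{PSPaths,PS}, the induction hypothesis gives a lower bound on neighbourhoods.

\begin{claim}\label{ClaimNeighbourhood}
If $j\geq 1$ and $\overline{G[X]}$ contains $K_m^j$, then $|N_G[X]|>j(n-1)$.
\end{claim}
\begin{proof}
Since $m\geq m_k$, we have $j<k$. If $|N_G[X]|\leq j(n-1)$, then $G-N_G[X]$ has at least $(n-1)(k-j-1)+m_1$ vertices. By induction, its complement contains $K_{m_1,\dots,m_{k-j}}$. Together with the copy of $K_m^j$ in $\overline{G[X]}$, this gives a $K_{m_1,\dots,m_k}$ in $\overline G$, a contradiction.
\end{proof}

Let $F$ be given by Lemma~\ref{LemmaBoundary}, and let $I$ be the set of vertices of $F$ with no neighbours outside $F$. Every set of $50m$ vertices of $F$ contains at least $m$ vertices of $I$. Let $j\geq 1$ be largest such that $\overline{G[I]}$ contains $K_m^j$. Then $\overline F$ is $K_{50m}^{j+1}$-free.

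Suppose that $j=1$. Every set $X$ of $50m$ vertices of $F$ satisfies $|N_F[X]|\geq|N_G[X\cap I]|\geq n$, by Claim~\ref{ClaimNeighbourhood}. So Lemmas~\ref{LemmaLong} and~\ref{LemmaExact}, with $50m$ in place of $m$, give a $C_n$ in $F$.

Suppose that $j\geq 2$. Claim~\ref{ClaimNeighbourhood} gives $|F|\geq|N_G[I]|>j(n-1)$. Since $F$ is $m$-joined and $|F|\leq m^2/10$, Lemma~\ref{LemmaConnected} gives a $C_n$ in $F$.

In both cases we contradict the assumption that $G$ is $C_n$-free.
\end{proof}

\section{Concluding remarks}
We have not tried to optimize the constants in Theorem~\ref{TheoremMain}. Neither of its two conditions on $n$ can simply be dropped. Constructions in~\cite{PS} show that $n$ must be at least of the order of $m_k$. Keevash, Long, and Skokan~\cite{KLS} showed that, for fixed $\varepsilon>0$ and large $k$, the cycle $C_n$ is not $K_k$-good when $3\leq n\leq(1-\varepsilon)\log k/\log\log k$. So some dependence on $k$ is needed even when all the parts have size $1$.

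It would be interesting to know whether $n\geq C\max(m_k,\log k/\log\log k)$ suffices for large $k$. Our proof needs $n$ to be linear in $k$ only in Lemma~\ref{LemmaConnected}, where the lengths of the connecting paths are bounded by averaging over the whole graph. The construction of gadgets uses the upper bound on $|G|$ only through $|G|\leq 2^{\lfloor\sqrt m\rfloor}$ and $m$ being large.

\end{document}
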